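\documentclass[leqno,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\unif}{\mathbf{UNIF}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\GW}{\mathrm{GW}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=18pt

\vglue15pt
\centerline{\LARGE A short proof that the uniform measure}

\bigskip
\centerline{\LARGE has dimension zero when XlogX fails}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} Let the offspring variable $\nu$ of a Galton--Watson tree satisfy $E[\nu]<\infty$ and $E[\nu\ln(\nu)]=\infty$. A\"id\'ekon proved, by a change of measure and a spine decomposition, that the uniform measure on the boundary has Hausdorff dimension $0$. We give an elementary proof under the original law of the tree. Symmetry and Jensen's inequality show that a uniform ray meets infinitely many very large families. Counting these families then gives a cover of such rays.\par}

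\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries R\'esum\'e.} A\"id\'ekon a d\'emontr\'e que la mesure uniforme sur le bord d'un arbre de Galton--Watson est de dimension de Hausdorff nulle si $E[\nu]<\infty$ et $E[\nu\ln(\nu)]=\infty$. Nous en donnons une preuve \'el\'ementaire, sans changement de probabilit\'e. Par sym\'etrie et par l'in\'egalit\'e de Jensen, un rayon uniforme rencontre une infinit\'e de tr\`es grandes familles. Il suffit de compter ces familles pour obtenir un recouvrement de tels rayons.\par}

\section{Introduction}

Fix a random variable $\nu$ with values in $\{1,2,\ldots\}$, law $(q_\ell)_{\ell\ge1}$ and mean $m\in(1,\infty)$. Let $\cT$ be the Galton--Watson tree with this offspring law, and let $\GW$ be the law of $\cT$. Vertices are labelled by finite words of integers in the usual way. A vertex $u$ has height $|u|$ and $\nu(u)$ children, and $Z_n$ counts the vertices of height $n$. A ray is a sequence $r=(r_n)_{n\ge0}$ in which $r_0$ is the root and $r_{n+1}$ is a child of $r_n$. The rays form the boundary $S(\cT)$. Two distinct rays are at distance $e^{-n}$ when their last common vertex has height $n$. Thus the set $[u]$ of rays through $u$ has diameter at most $e^{-|u|}$.

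The uniform measure is defined by means of the theorem of Seneta \cite{seneta} and Heyde \cite{heyde}: there are constants $c_n>0$, with $c_{n+1}/c_n\to m$, such that $Z_n/c_n$ converges almost surely to a limit $W_\infty\in(0,\infty)$. This is the only theorem on branching processes that we use. It implies that
\begin{equation}\label{growth}
\lim_{n\to\infty}Z_n^{1/n}=m\qquad\mbox{a.s.}
\end{equation}
Write $Z_k(u)$ and $W_\infty(u)$ for the variables $Z_k$ and $W_\infty$ computed in the subtree rooted at $u$.

\bigskip

\noindent{\bf Definition}. The uniform measure $\unif$ is the Borel probability measure on $S(\cT)$ given, for $|u|=n$, by
\begin{equation}\label{def}
\unif([u]):=\lim_{k\to\infty}\frac{Z_k(u)}{Z_{n+k}}
=\frac{W_\infty(u)}{\sum_{|v|=n}W_\infty(v)}
=\frac{W_\infty(u)}{m^nW_\infty}\,.
\end{equation}
Its dimension $\dim(\unif)$ is the least Hausdorff dimension of a set of full measure.

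\bigskip

If $E[\nu\ln(\nu)]$ is finite, then $\dim(\unif)=\ln(m)$ almost surely, by the work of Hawkes \cite{hawkes} and of Lyons, Pemantle and Peres \cite{lpp-ergodic}. The latter authors asked about the remaining case in \cite[Question 3.1]{lpp-open}, and A\"id\'ekon \cite{aidekon} gave the answer.

\begin{theorem}[A\"id\'ekon]\label{main}
Assume that $E[\nu\ln(\nu)]=\infty$. Then, $\GW$-almost surely, $\dim(\unif)=0$.
\end{theorem}

The only earlier proof known to us is that of \cite{aidekon}, which we describe from its arXiv version. It tilts $\GW$ by the derivative martingale of Lynch \cite{lynch}, built from the inverses of the generating functions of the $Z_n$. It then establishes a spine decomposition of the tilted tree, in a varying environment, and finds large families along the spine. The mass carried by these families is estimated with the help of Seneta's result that $E[W_\infty]=\infty$. Billingsley's lemma finally turns this estimate into a bound on the dimension.

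We keep from \cite{aidekon} the idea that large families cause the drop in dimension, as well as the divergent series which detects families of size between $a^n$ and $b^n$, where $1<a<b<m$. Reading the XlogX condition from the family sizes along a ray goes back to \cite{lpp-conceptual}. All the tools listed in the previous paragraph are replaced by two observations. First, the exact law of the family sizes along the ray is not needed: a lower bound is enough, and symmetry provides one directly under $\GW$. Second, the mass of a large family need not be estimated: at most $Z_{n+1}/a^n$ vertices of height $n$ have more than $a^n$ children, and this bounds the dimension by itself. The lower bound is the subject of Section \ref{sect_ray}, and the theorem is deduced in Section \ref{sect_proof}.

\section{A uniform ray}\label{sect_ray}

Under the probability $\Prob$, let $\cT$ have law $\GW$ and, given $\cT$, let $\xi$ be a ray with law $\unif$. Denote by $\cT_n$ the set of vertices of height at most $n$, and put $\cF_n:=\sigma(\cT_n,\xi_n)$. Since a vertex determines its ancestors, $(\cF_n)_{n\ge0}$ is a filtration, and $\nu(\xi_n)$ is $\cF_{n+1}$-measurable.

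\begin{proposition}\label{bias}
Let $n\ge0$ and $\ell\ge1$ be integers. On the event $\{Z_n\ge\ell\}$,
$$
\Prob(\nu(\xi_n)=\ell\mid\cF_n)\ge\frac{\ell q_\ell}{m+1}\,.
$$
\end{proposition}

\noindent{\it Proof}. Given $\cT_n$, the variables $W_\infty(u)$, $|u|=n$, are i.i.d. By (\ref{def}), the $Z_n$ masses $\unif([u])$, $|u|=n$, therefore have the same conditional expectation. They add up to $1$, so that
\begin{equation}\label{symmetry}
\Prob(\xi_n=u\mid\cT_n)=\frac1{Z_n}\qquad\mbox{for every vertex $u$ of height $n$.}
\end{equation}
Applying this at height $n+1$ and summing over the children of $u$, we find
$$
\Prob(\xi_n=u\mid\cT_{n+1})=\frac{\nu(u)}{Z_{n+1}}=\frac{\nu(u)}{\nu(u)+R}\,,
\qquad\mbox{where } R:=\sum_{|v|=n,\,v\ne u}\nu(v)\,.
$$
Given $\cT_n$, the variable $R$ is independent of $\nu(u)$ and has mean $m(Z_n-1)$. Jensen's inequality for the convex function $x\mapsto\ell/(\ell+x)$ gives
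$$
\Prob(\xi_n=u,\,\nu(u)=\ell\mid\cT_n)
=q_\ell\,E\left[\frac{\ell}{\ell+R}\,\Big|\,\cT_n\right]
\ge\frac{\ell q_\ell}{\ell+m(Z_n-1)}\,.
$$
When $Z_n\ge\ell$, the last denominator is at most $(m+1)Z_n$. Dividing by (\ref{symmetry}) completes the proof. $\Box$

\bigskip

\noindent{\bf Remark}. The symmetry used above is not new. The counterpart of (\ref{symmetry}) for the tilted tree is obtained in \cite{aidekon} from the spine computation. Cheek and Johnston \cite{cheek} use exchangeability in the same way to explain why, in continuous time, the ancestors of a uniformly sampled individual tend to have large families. Exact formulas for this bias are given in \cite{cheek} and \cite{igelbrink}.

\section{Proof of Theorem \ref{main}}\label{sect_proof}

We first show that the uniform ray keeps meeting large families.

\begin{proposition}\label{large}
Assume that $E[\nu\ln(\nu)]=\infty$, and let $a\in(1,m)$. Then, $\Prob$-almost surely, $\nu(\xi_n)>a^n$ for infinitely many $n$.
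\end{proposition}

\noindent{\it Proof}. Choose $b\in(a,m)$ and set
$$
p_n:=\frac1{m+1}\sum_{a^n<\ell\le b^n}\ell q_\ell\ \in[0,1)\,.
$$
An integer $\ell\ge1$ appears in this sum when $\ln(\ell)/\ln(b)\le n<\ln(\ell)/\ln(a)$. This happens for at least $\delta\ln(\ell)-1$ values of $n$, where $\delta:=1/\ln(a)-1/\ln(b)>0$. Hence
$$
(m+1)\sum_{n\ge0}p_n\ge\delta\,E[\nu\ln(\nu)]-m=\infty\,.
$$
The event $A_n:=\{Z_n\ge b^n,\ \nu(\xi_n)\le a^n\}$ belongs to $\cF_{n+1}$ and satisfies $\Prob(A_n\mid\cF_n)\le1-p_n$. Indeed, this follows from Proposition \ref{bias} on $\{Z_n\ge b^n\}$, and the conditional probability vanishes on $\{Z_n<b^n\}$. By successive conditioning, for every $N$,
$$
\Prob\Big(\bigcap_{n\ge N}A_n\Big)\le\prod_{n\ge N}(1-p_n)=0\,.
$$
So, almost surely, $A_n$ fails for infinitely many $n$. By (\ref{growth}), $Z_n\ge b^n$ for all large $n$, and for such $n$ the failure of $A_n$ means that $\nu(\xi_n)>a^n$. $\Box$

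\bigskip

It remains to count the large families.

\bigskip

\noindent{\it Proof of Theorem \ref{main}}. For $a\in(1,m)$, consider the Borel set
$$
F_a:=\{r\in S(\cT)\,:\,\nu(r_n)>a^n\mbox{ for infinitely many }n\}\,.
$$
Proposition \ref{large} says that $E[\unif(F_a)]=1$. Thus $\GW$-almost every tree satisfies (\ref{growth}) and has $\unif(F_a)=1$ for all rational $a\in(1,m)$. Fix such a tree.

We use the standard cover of a limsup set. For every $N$, the set $F_a$ is covered by the sets $[u]$ with $|u|\ge N$ and $\nu(u)>a^{|u|}$, which have diameter at most $e^{-N}$. Since $\sum_{|u|=n}\nu(u)=Z_{n+1}$, at most $Z_{n+1}a^{-n}$ of these vertices have height $n$. For $s>0$, the sum of the $s$-th powers of the diameters in the cover is therefore at most
$$
\sum_{n\ge N}Z_{n+1}\,a^{-n}e^{-sn}\,.
$$
If $s>\ln(m/a)$, this series converges by (\ref{growth}), so its sum tends to $0$ as $N\to\infty$. Hence $\dim(F_a)\le\ln(m/a)$. The intersection of the sets $F_a$ over all rational $a\in(1,m)$ then has $\unif$-measure $1$ and Hausdorff dimension $0$. $\Box$

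\begin{thebibliography}{99}

\baselineskip=14pt

\bibitem{aidekon}
A\"id\'ekon, E. (2020). Hausdorff dimension of the uniform measure of Galton--Watson trees without the XlogX condition. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 56}, 2301--2306. Preprint version (2011): The uniform measure on a Galton--Watson tree without the XlogX condition, arXiv:1101.1816.

\bibitem{cheek}
Cheek, D. and Johnston, S.G.G. (2022). Ancestral reproductive bias in branching processes. arXiv:2205.13875.

\bibitem{hawkes}
Hawkes, J. (1981). Trees generated by a simple branching process. {\it J. London Math. Soc. (2)} {\bf 24}, 373--384.

\bibitem{heyde}
Heyde, C.C. (1970). Extension of a result of Seneta for the super-critical Galton--Watson process. {\it Ann. Math. Statist.} {\bf 41}, 739--742.

\bibitem{igelbrink}
Igelbrink, J.L. and Ischebeck, J. (2023). Ancestral reproductive bias in continuous-time branching trees under various sampling schemes. arXiv:2309.05998.

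\bibitem{lynch}
Lynch, J.D. (2000). The Galton--Watson process revisited: some martingale relationships and applications. {\it J. Appl. Probab.} {\bf 37}, 322--328.

\bibitem{lpp-conceptual}
Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. {\it Ann. Probab.} {\bf 23}, 1125--1138.

\bibitem{lpp-ergodic}
Lyons, R., Pemantle, R. and Peres, Y. (1995). Ergodic theory on Galton--Watson trees: speed of random walk and dimension of harmonic measure. {\it Ergodic Theory Dynam. Systems} {\bf 15}, 593--619.

\bibitem{lpp-open}
Lyons, R., Pemantle, R. and Peres, Y. (1997). Unsolved problems concerning random walks on trees. In {\it Classical and Modern Branching Processes}, 223--237. Springer, New York.

\bibitem{seneta}
Seneta, E. (1968). On recent theorems concerning the supercritical Galton--Watson process. {\it Ann. Math. Statist.} {\bf 39}, 2098--2102.

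\end{thebibliography}

\end{document}
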